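\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\a}{\alpha}
\renewcommand{\b}{\beta}
\newcommand{\p}{\partial}
\newcommand{\C}{\mathbb C}
\renewcommand{\P}{\mathbb P}
\newcommand{\Id}{\mathrm{Id}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}

\begin{document}

\begin{center}
{\bf\Large Coxeter orbit spaces inside logarithmic Frobenius structures}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{5mm}

\begin{abstract}
\noindent We classify locally the multiplications defined by the logarithmic
solutions of the WDVV equation. For an arbitrary complex $\vee$-system, near an
arbitrary point, the multiplication is that of a product of Coxeter orbit
spaces, and the leading term of the metric on each factor is Saito's metric. If
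the system is irreducible and has no isotropic subsystems, there are always
points where the Coxeter group is irreducible of full rank. We count them by a
mass formula, whose value is the beta invariant of the arrangement. We also
prove Melchior's equality for such systems in rank three, and deduce that in any
rank their arrangements, when real, are simplicial.
\end{abstract}

\section{Introduction}

A finite Coxeter group $W$ gives two solutions of the WDVV equation. The first
is the polynomial prepotential of the orbit space $M_W$ \cite{Sa,D1}. Hertling
\cite{H} proved that it has no competitors: every generically semisimple
polynomial Frobenius manifold with positive degrees is a product of such
spaces. The second is the function
\begin{equation}\label{F}
F=\sum_{\a\in A}\a(x)^2\log\a(x)^2,
\end{equation}
where $A$ is the root system of $W$. Dubrovin \cite{D2} showed that the two
solutions are almost dual.

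The second solution does have competitors. The sets $A$ for which (\ref{F})
satisfies the WDVV equation are Veselov's $\vee$-systems \cite{V}. Feigin and
Veselov \cite{FV1} explained many of them by extending the duality to the strata
of the Coxeter discriminants. They also found families which do not arise in
this way, and posed the problem of classification, over the complex numbers as
well as over the reals. They later conjectured that the arrangement of every
complex $\vee$-system is free \cite{FV3}.

The known examples are listed in \cite{FV2,SV}. For real covectors, de Borbon,
Panov and Veselov \cite{BPV} have recently proved that the arrangement is
simplicial, and that the list in rank three is complete up to 27 covectors.
Their method rests on positivity, and they leave the complex case open. That
case includes the systems with multiplicities of both signs, which come from
Lie superalgebras. As far as we know, it has not even been shown that the
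multiplication of a general complex $\vee$-system is semisimple.

In this paper we prove an analogue of Hertling's theorem for the logarithmic
solutions. {\it Near every point, the multiplication defined by any complex
$\vee$-system is isomorphic to the multiplication on a product of Coxeter orbit
spaces} (Theorem \ref{local}). No symmetry, reality or genericity is assumed.
Thus the relation between $\vee$-systems and Coxeter groups found in
\cite{D2,FV1} has a converse: the groups can be recovered from the solution,
even when it is not a Coxeter restriction.

Suppose now that the system is irreducible of rank $n$ and has no isotropic
subsystems. We show that the groups which occur always include an irreducible
group of rank $n$. The points $x$ of the projective space where this happens are
finite in number, and their groups $W_x$ satisfy
$$
\sum_x \mu(W_x)=\b(A)
$$
(Theorem \ref{mass}). Here $\b(A)$ is Crapo's invariant of the arrangement, and
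$\mu(W)$ is an explicit rational number depending on the degrees of $W$.

Finally, we show that in rank three such systems satisfy the linear relation
which characterises the simplicial arrangements among the real ones (Theorem
\ref{melchior}). This extends the simpliciality theorem of \cite{BPV} to
multiplicities of arbitrary sign.

We do not obtain the global classification of the complex $\vee$-systems, and we
do not prove the freeness conjecture.

\section{$\vee$-systems, $F$-manifolds and Coxeter orbit spaces}

Let $V$ be a complex vector space of dimension $n$, and $A\subset V^*$ a finite
set of pairwise non-collinear covectors. We assume that the form
$G=\sum_{\a\in A}\a\otimes\a$ is non-degenerate, and write $\a^\vee$ for the
vector dual to $\a$ with respect to $G$. Then $\sum\a^\vee\otimes\a=\Id$. The
set $A$ is a {\it $\vee$-system} if, for every plane $\Pi\subset V^*$ and every
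$\a\in\Pi\cap A$, the vector $\sum_{\b\in\Pi\cap A}\b(\a^\vee)\b^\vee$ is a
multiple of $\a^\vee$.

Let $U\subset V$ be the complement to the hyperplanes $\a(x)=0$. The
$\vee$-conditions are equivalent to the associativity of the multiplication
$$
a*b=\sum_{\a\in A}\frac{\a(a)\a(b)}{\a(x)}\,\a^\vee,\qquad a,b\in T_xU
$$
(see \cite{FV1,FV2}). Its unit is the Euler vector field, whose value at $x$ is
$x$. The operator of multiplication by $a$ is $\Phi(a)$, where
$$
\Phi=\sum_{\a\in A}\a^\vee\otimes\a\; d\log\a(x).
$$
We will use the identities
\begin{equation}\label{basic}
\Phi\, x=dx,\qquad G(a,b)=d\varphi(a*b),\quad\mbox{where } \varphi=\tfrac12G(x,x).
\end{equation}

A {\it subsystem} $B$ is the intersection of $A$ with a subspace. It is {\it
irreducible} if it is not a union of two non-empty sets with independent spans.
Let $V_B$ be the span of the vectors $\a^\vee$, $\a\in B$, and put
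$P_B=\sum_{\a\in B}\a^\vee\otimes\a$. Summing the $\vee$-conditions over the
planes through $\a$, we see that each of these vectors is an eigenvector of
$P_B$. So for irreducible $B$ the operator $P_B$ acts on $V_B$ as a scalar
$\nu_B$. Different irreducible components of a subsystem are orthogonal.

We call $A$ {\it anisotropic} if $\nu_B\ne0$ for all irreducible subsystems,
including the single covectors (cf. the isotropic subsystems of \cite{FV2}).
Then, for every subsystem, $P_B$ is invertible on $V_B$ and $G$ is
non-degenerate on $V_B$. All real $\vee$-systems are anisotropic. This condition
is not used until section \ref{secmass}.

Since $G(a*b,c)$ is proportional to the third derivative of (\ref{F}), the space
$U$ is an $F$-manifold in the sense of Hertling and Manin. We need the following
four facts.

\medskip
\noindent{\bf (F1)} \cite[Theorem 2.11]{H} If the algebra $T_xU$ is a product of
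$r$ local algebras, then the germ $(U,x)$ is a product of $r$ germs of
$F$-manifolds with these tangent algebras. The flow of the unit of each factor
preserves the multiplication.

\medskip
\noindent{\bf (F2)} \cite[Chapter 3]{H} Let $(M,0)$ be a generically semisimple
germ of dimension $k$, with $T_0M$ local. Let $\Lambda\subset T^*M$ be the
variety of characters of the tangent algebras. There is a continuous function
$u$ on $\Lambda$, vanishing over $0$, whose differential on the smooth part of
$\Lambda$ is the canonical 1-form. Near a semisimple point its $k$ values
$u_1,\dots,u_k$ are canonical coordinates: $\p_i*\p_j=\delta_{ij}\p_i$, where
$\p_i=\p/\p u_i$.

\medskip
\noindent{\bf (F3)} \cite[Lecture 3]{D1} In canonical coordinates a metric of the
form $d\varphi(a*b)$ equals $\sum\p_i\varphi\,du_i^2$. If it is flat, then
\begin{equation}\label{DE}
\p_l\gamma_{ij}=\gamma_{il}\gamma_{lj}\quad (i,j,l \mbox{ distinct}),\qquad
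\gamma_{ij}=\frac{\p_i\p_j\varphi}{2\sqrt{\p_i\varphi\,\p_j\varphi}}.
\end{equation}
Conversely, suppose that (\ref{DE}) holds, that $e(\varphi)=0$ for the unit
$e=\sum\p_i$, and that $\varphi$ is homogeneous in $u$. Then the metric is flat
and defines a Frobenius manifold with Euler field $\sum u_i\p_i$.

\medskip
\noindent{\bf (F4)} \cite[Theorem 5.25]{H} Consider a generically semisimple germ
of a Frobenius manifold whose Euler field is $\sum d_at_a\,\p/\p t_a$, in flat
coordinates centred at the base point, with all $d_a>0$. It is a product of
germs $(M_W,0)$, where the $W$ are irreducible finite Coxeter groups and each
$M_W$ carries a multiple of Saito's metric.

\medskip
If $W$ has degrees $2=\delta_1\le\dots\le\delta_k=h$, then the weights $d_a$ of
$M_W$ are the numbers $\delta_a/h$. They determine $W$.

\section{Semisimplicity and the strata of the caustic}

Let $U_r\subset U$ be the set of points where the tangent algebra has exactly
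$r$ characters, that is, $r$ local factors. It is a locally closed algebraic
cone. The union of the $U_r$ with $r<n$ is called the caustic.

\begin{prop}\label{dim}
For any complex $\vee$-system $\dim U_r\le r$. In particular, the multiplication
is semisimple at a generic point.
\end{prop}

The idea is that each character gives a logarithmic connection on
$\mathcal O(1)$, and that these $r$ connections have no common pole.

\medskip
\noindent{\bf Proof.} Let $Z$ be an irreducible component of $U_r$, of dimension
$d$. Choose a smooth projective variety $X$ with a generically finite map onto
the closure of $\P(Z)$, such that the $r$ characters are single-valued on $X$,
and the preimage of the hyperplanes lies in a simple normal crossing divisor
$\bigcup D_k$.

Locally this map is given by a nowhere vanishing $V$-valued function $x$.
Pulling back $\Phi$ by $x$, we get a matrix $\Phi_x$ of logarithmic 1-forms with
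$$
\Phi_x\,x=dx,\qquad \Phi_{gx}=\Phi_x+d\log g\cdot\Id
$$
for any non-vanishing function $g$. The characters give meromorphic 1-forms
$\omega_1,\dots,\omega_r$ such that
\begin{equation}\label{char}
\det\bigl(T-\Phi_x(\xi)\bigr)=\prod_{j=1}^r\bigl(T-\omega_j(\xi)\bigr)^{n_j}
\end{equation}
for every vector field $\xi$. If $\xi$ is logarithmic, then $\omega_j(\xi)$ is a
root of a monic polynomial with holomorphic coefficients, and so is holomorphic.
Thus the forms $\omega_j$ are logarithmic. The residue of $\Phi_x$ along $D_k$
is a constant matrix $R_k$. The residue $\rho_{jk}$ of $\omega_j$ is an
eigenvalue of $R_k$, so it is also constant.

When $x$ is replaced by $gx$, the form $\omega_j$ changes by $d\log g$. Hence,
for a generic linear function $\ell$, the form $\omega_j-d\log\ell(x)$ is
globally defined on $X$. The residue theorem gives
\begin{equation}\label{res}
H=\sum_k\rho_{jk}[D_k]\quad\mbox{in } H^2(X,\C),\qquad j=1,\dots,r,
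\end{equation}
where $H$ is the pull-back of the hyperplane class.

Take any point $y\in X$. Since $\Phi_x\,x=dx$ has no poles, $R_k\,x(y)=0$ for
all $D_k$ passing through $y$. Let $s_k$ be local equations of these divisors,
and evaluate (\ref{char}) at $y$ on $\xi=\sum c_ks_k\,\p/\p s_k$. The left-hand
side becomes $\det(T-\sum c_kR_k)$, which vanishes at $T=0$ for all $c$.
Therefore one of the linear functions $\sum c_k\rho_{jk}$ vanishes identically.
In other words, for some $j$ we have $\rho_{jk}=0$ for all $D_k$ through $y$.

Now multiply the $r$ relations (\ref{res}). By what we have just proved,
$\rho_{1k_1}\cdots\rho_{rk_r}\neq0$ implies
$D_{k_1}\cap\dots\cap D_{k_r}=\emptyset$. Hence $H^r=0$. But $H^{d-1}\ne0$, so
$d\le r$. For the stratum which is dense in $U$ this gives $r=n$. The
proposition is proved.

\begin{cor}\label{nil}
There is no non-constant holomorphic curve in $U$ all of whose tangent vectors
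are nilpotent.
\end{cor}

\noindent{\bf Proof.} Let $x\in U_r$. By (F1), the set $U_r$ near $x$ is
invariant under the commuting flows of the $r$ units $e_1,\dots,e_r$, which are
linearly independent. By Proposition \ref{dim} it is therefore a single orbit of
these flows. So $U_r$ is smooth, and its tangent space is spanned by the
orthogonal idempotents $e_j$. Such a space contains no non-zero nilpotent
element. It remains to note that any curve lies, outside a discrete set of
points, in a single $U_r$.

\section{Local classification of the logarithmic Frobenius structures}

\begin{theorem}\label{local}
Let $A$ be any complex $\vee$-system and $x\in U$. There are irreducible finite
Coxeter groups $W_1,\dots,W_r$, unique up to order, and an isomorphism of germs
$$
(U,x)\cong(M_{W_1},0)\times\dots\times(M_{W_r},0)
$$
which preserves the multiplication. It can be chosen so that, on each factor,
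the lowest homogeneous term of $G$ is a non-zero multiple of Saito's metric.
\end{theorem}

We cannot apply (F4) directly: the unit of $U$ is not flat, and there is no
Euler field compatible with $G$. We will first construct a grading, and then
pass to the leading term of the metric.

Decompose the germ as in (F1), and let $(M,0)$ be one of the factors, of
dimension $k$. We regard it as a submanifold through $x$. It is generically
semisimple by Proposition \ref{dim}, so (F2) applies. If $k=1$ we take $W=A_1$.
From now on $k\ge2$. The first lemma is close to Hertling's treatment of simple
$F$-manifolds in \cite{H}.

\begin{lemma}\label{weights}
There are coordinates $t_1,\dots,t_k$ centred at $0$ such that
$$
\sum u_i\p_i=\sum d_at_a\frac{\p}{\p t_a}
$$
with positive rational $d_a$.
\end{lemma}

\noindent{\bf Proof.} The coefficients of the polynomial $\prod(T-u_i)$ define
the Lyashko--Looijenga map $\mathcal L:(M,0)\to(\C^k,0)$. We claim that it is
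finite. Otherwise $\mathcal L^{-1}(0)$ contains a curve $\gamma$, and $u$
vanishes on the part of $\Lambda$ over $\gamma$. On a resolution of $\Lambda$
the function $u$ is holomorphic and $du$ is the canonical form, so the same
relation holds along every curve in $\Lambda$. Thus all the characters vanish on
the tangent vectors of $\gamma$. This contradicts Corollary \ref{nil}.

Where the $u_i$ are distinct there are $k$ distinct characters, so the $u_i$ are
local coordinates. Hence $\mathcal L$ is unramified outside the discriminant
$\mathcal D\subset\C^k$. The scaling $u_i\mapsto su_i$ preserves $\mathcal D$,
and shows that $\C^k\setminus\mathcal D$ is homotopy equivalent to its
intersection with a small weighted ball. So our covering extends to
$\C^k\setminus\mathcal D$.

The corresponding normal affine variety is finite over $\C^k$. It has a single
point over $0$, and its germ at this point is $M$. The scaling lifts to it after
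$s$ is replaced by a power of $s$, and gives a positive grading of its
coordinate ring. As the vertex is smooth, this ring is a polynomial ring in
homogeneous generators $t_a$. The lemma is proved.

\medskip
We give $t_a$ the weight $d_a$, so that the $u_i$ have weight 1. The
multiplication is determined by the $u_i$, so it is homogeneous. In particular
$T_0M$ is a graded algebra, in which $\p/\p t_a$ has degree $1-d_a$.

\begin{lemma}\label{socle}
After reordering the coordinates and rescaling $t_1$ we have $e=\p/\p t_1$,
$d_1=1$, and $d_k<d_a$ for all $a<k$. Moreover,
$$
\varphi|_M=\varphi(x)+c\,t_k+(\mbox{terms of higher weight}),\qquad c\ne0,
$$
and the form $\eta(a,b)=c\,dt_k(a*b)$ is non-degenerate at $0$.
\end{lemma}

\noindent{\bf Proof.} The $j$-th coefficient of the characteristic polynomial of
multiplication by $\p/\p t_a$ is a holomorphic function of weight $j(1-d_a)$.
These coefficients cannot all vanish, because a semisimple algebra has no
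nilpotents. Hence $d_a\le1$.

A constant combination of the fields with $d_a=1$ has a constant characteristic
polynomial. Since $T_0M$ is local, this polynomial has only one root, so the
field is a multiple of $e$. Conversely, $e$ is homogeneous and lowers weights by
1, so it is such a combination. Thus exactly one weight equals 1, and $T_0M$ is
non-negatively graded with degree zero part $\C e$.

The factors of $T_xU$ are orthogonal, so by (\ref{basic}) the form
$d\varphi(a*b)$ is non-degenerate on $T_0M$. Therefore the socle of this algebra
is one-dimensional, and $d\varphi$ does not vanish on it. The part of top degree
lies in the socle. So the smallest weight belongs to a single coordinate $t_k$,
the socle is spanned by $\p/\p t_k$, and $c=\p\varphi/\p t_k(0)\ne0$. Every
non-constant monomial other than $t_k$ has weight greater than $d_k$, which
gives the expansion. Finally, $dt_k$ does not vanish on the socle, so $\eta$ is
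non-degenerate. The lemma is proved.

\begin{lemma}\label{flat}
The metric $\eta$ makes $M$ a Frobenius manifold with Euler field
$\sum u_i\p_i$.
\end{lemma}

\noindent{\bf Proof.} Write $(U,x)=M\times M'$. Since $G$ is flat, the equations
(\ref{DE}) hold at the semisimple points of $U$. Those with all three indices
belonging to $M$ involve only the derivatives of $\varphi$ along $M$. They hold
on $M\times\{y\}$ for generic $y\in M'$, and by continuity they hold for
$\varphi|_M$.

These equations are preserved when we scale $u$, multiply $\varphi$ by a
constant, or add a constant to it. So they hold for
$$
\varphi_s(t)=s^{-d_k}\bigl(\varphi|_M(s^{d_1}t_1,\dots,s^{d_k}t_k)-\varphi(x)\bigr),
\qquad s>0.
$$
By Lemma \ref{socle}, $\varphi_s\to c\,t_k$ locally uniformly as $s\to0$. The
derivatives $\p_it_k$ do not vanish at the semisimple points near $0$, since
$\eta$ is non-degenerate. Hence (\ref{DE}) holds for $c\,t_k$.

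This function is homogeneous, and $e(t_k)=0$. By (F3) we obtain a Frobenius
structure on the semisimple part of $M$. The metric and the multiplication are
holomorphic on $M$ and the metric is non-degenerate, so the axioms hold
everywhere. The lemma is proved.

\medskip
The Euler field is affine in flat coordinates. It vanishes at $0$, and its
linear part is diagonalisable with the positive eigenvalues $d_a$. By (F4), $M$
is a product of Coxeter orbit spaces, and there is only one factor since $T_0M$
is local. The metric $\eta$ is the lowest homogeneous term of $G|_M$ by
(\ref{basic}). The weights $d_a$ depend only on the multiplication, so the group
is unique. Theorem \ref{local} is proved.

\medskip
{\bf Remark.} For a real $\vee$-system the operators $\Phi(a)$ at a real point
are symmetric with respect to a positive form. So the algebra is semisimple
there, and all the $W_j$ are of type $A_1$. The larger groups are seen only at
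complex points.

\section{Coxeter points and the mass formula}\label{secmass}

Let $n\ge2$. We call a point of $\P(U)$ a {\it Coxeter point} if the tangent
algebra there is local. By Proposition \ref{dim} there are finitely many such
points. By Theorem \ref{local} each of them carries an irreducible Coxeter group
$W_x$ of rank $n$. We define the {\it mass} of a group with degrees
$\delta_1\le\dots\le\delta_n=h$ by
$$
\mu(W)=\prod_{a=1}^{n-1}\frac{h-\delta_a}{\delta_a}.
$$
Its values are as follows.

\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|c|c|c|c|c|c|c|c|}
\hline
$W$&$A_n$&$B_n$&$D_n$&$E_6$&$E_7$&$E_8$&$F_4$&$H_3$&$H_4$&$I_2(m)$\\ \hline
$\mu$&$\frac1n$&$1$&$\frac{n-2}n$&$\frac76$&$\frac{16}7$&$\frac{11}2$&$\frac52$&$\frac83$&$\frac{21}2$&$\frac{m-2}2$\\ \hline
\end{tabular}
\end{center}

The {\it beta invariant} of the arrangement is $\b(A)=(-1)^{n-1}\chi(\P(U))$,
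where $\chi$ is the Euler characteristic. It depends only on the matroid, and it
is positive when $A$ is irreducible \cite{Cr}.

\begin{theorem}\label{mass}
For any irreducible anisotropic complex $\vee$-system of rank $n\ge2$,
\begin{equation}\label{mf}
\sum_x\mu(W_x)=\b(A),
\end{equation}
where the sum is over the Coxeter points.
\end{theorem}

\begin{cor}
Every such system has a Coxeter point. It has at most $n\b(A)$ of them, with
equality if and only if all are of type $A_n$.
\end{cor}

The corollary follows from the table. To prove the theorem we count the zeros of
a logarithmic 1-form, as in the count of the critical points of a product of
powers of linear functions \cite{OT}. Our form is multi-valued.

\medskip
\noindent{\bf Proof.} Let $Y$ be the wonderful compactification of $\P(U)$
\cite{DP}. Its boundary $D$ has simple normal crossings, and its components
$D_B$ correspond to the irreducible subsystems $B\ne A$. The bundle
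$\Omega=\Omega_Y^1(\log D)$ has rank $n-1$, and $\int_Yc_{n-1}(\Omega)=\b(A)$.

The traceless part $\Phi_0$ of $\Phi$ descends to a section of
$\mathrm{End}\,V\otimes\Omega$. Its residue along $D_B$ is the traceless part of
$P_B$. At a generic point, $\Phi_0$ has $n$ distinct eigenvalues
$\sigma_1,\dots,\sigma_n$ in the fibre of $\Omega$. Let $Z$ be the closure, in
the total space of $\Omega^{\oplus n}$, of the set of all orderings of these
eigenvalues. The projection $\pi:Z\to Y$ is finite of degree $n!$.

Fix complex numbers $c_1,\dots,c_n$ with zero sum, such that no proper non-empty
partial sum vanishes. Consider the section
$$
\sigma=c_1\sigma_1+\dots+c_n\sigma_n
$$
of the bundle $\pi^*\Omega$. We determine its zeros.

Over $D_B$, the operator $P_B$ has the eigenvalue $\nu_B$ with multiplicity
$\dim V_B$, and its other eigenvalues are $0$. So the residue of $\sigma$ is
$\nu_B$ times a proper non-empty partial sum of the $c_i$. This is non-zero, so
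$\sigma$ has no zeros over the boundary.

Over a point of $\P(U)$ we have $\sigma=\sum C_j\chi_j$. Here the $\chi_j$ are
the distinct characters of the tangent algebra, and the $C_j$ are the
corresponding partial sums of the $c_i$. Distinct characters are linearly
independent. Hence $\sigma$ vanishes exactly over the Coxeter points, and
$n!\,\b(A)$ is the sum of the multiplicities of these zeros.

Near a Coxeter point, $\P(U)$ is the quotient of $U$ by the flow of the unit. So
it has the coordinates $t_2,\dots,t_n$ of Lemma \ref{socle}, with weights
$d_2,\dots,d_n$. The germ of $Z$ is a homogeneous covering of degree $n!$ of
this space. The components of $\sigma=\sum c_i\,du_i$ are the functions
$\sum_i c_i\,\p u_i/\p t_a$, of weights $1-d_a$. By the weighted B\'ezout
theorem the multiplicity of the zero is
$$
n!\prod_{a=2}^n\frac{1-d_a}{d_a}=n!\,\mu(W_x).
$$
The theorem is proved.

\subsection{Coxeter root systems}

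Let $A$ be the positive part of the root system of $W$, with all roots of the
same length. By Dubrovin's duality, the Coxeter points are the points where all
the basic invariants of degree less than $h$ vanish. There are $|W|/h$ of them,
all of type $W$. Formula (\ref{mf}) becomes the known identity
$\b(A)=\prod_{a\ge2}(\delta_a-2)$.

\subsection{$A_n$-type systems}

Consider the systems $\sqrt{c_ic_j}\,(x_i-x_j)$, $0\le i<j\le n$, of \cite{CV}.
They are anisotropic when no non-empty partial sum of the $c_j$ vanishes. If $z$
is a zero of $\sum c_j/(z-x_j)$, then a direct substitution shows that the
vector with components $y_j=1/(z-x_j)$ is an eigenvector of all the $\Phi(a)$.
In this way the characters correspond to the zeros of this rational function.

The Coxeter points are those where all $n$ zeros coincide, that is,
$$
\sum_{j=0}^nc_jy_j^k=0,\qquad k=1,\dots,n.
$$
The Vandermonde determinant shows that every solution in $\P^n$ has distinct
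non-zero coordinates and is simple. So there are $n!$ Coxeter points. Since
$\b(A)=(n-1)!$, formula (\ref{mf}) says that all of them are of type $A_n$.

The anisotropy in Theorem \ref{mass} cannot be dropped. For $c=(1,-1,1)$ the two
zeros are $x_1\pm\sqrt{(x_1-x_0)(x_1-x_2)}$. They never coincide in $U$,
although $\b(A)=1$.

\section{Melchior's equality and simplicial arrangements}

Let $n=3$, and let $\tau_m$ be the number of points of $\P(V)$ lying on exactly
$m$ of the lines $\a=0$. For a real arrangement, Euler's formula gives
$\sum_{m\ge2}(3-m)\tau_m\ge3$, with equality if and only if all the cells are
triangles \cite{Me}. For complex arrangements there is no such restriction in
general.

\begin{theorem}\label{melchior}
Let $A$ be a complex $\vee$-system of rank three, such that $\nu_B\neq0$ for all
irreducible subsystems of rank two. Then
$$
\sum_{m\ge2}(3-m)\tau_m=3.
$$
\end{theorem}

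\noindent{\bf Proof.} Let $Y$ be the blow-up of $\P(V)$ at the points with
$m\ge3$, and $D$ the reduced preimage of the lines. Let $S\cong\C^5$ be the
space of traceless $G$-symmetric operators on $V$. The form $\Phi_0$ gives a map
from $\mathcal T=T_Y(-\log D)$ to the trivial bundle with fibre $S$. We show
that it is injective on every fibre.

Let $\xi\in\mathcal T_y$ and $\Phi_0(\xi)=0$. Choose a non-vanishing local lift
$x$, and put $b_\a=d\log\a(x)(\xi)$. Then
\begin{equation}\label{zero}
\sum(b_\a-b)\,\a^\vee\otimes\a=0
\end{equation}
for some constant $b$. The forms $d\log(\a/\b)$ generate $\Omega^1_Y(\log D)$,
so it suffices to prove that $b_\a=b$ for all $\a$. Applying (\ref{zero}) to
$x(y)$ we get $\xi(x)=b\,x$. Hence $b_\a=b$ for all $\a$ which do not vanish at
$x(y)$. If at most two covectors remain, their squares are linearly independent,
and we are done.

Otherwise $y$ lies on the exceptional curve of a subsystem $B$ of rank two.
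Since $\nu_B\ne0$, we can take $x=x_0+sz$, where $x_0$ is a constant vector
annihilated by $B$, the function $s$ is an equation of the exceptional curve,
and $z$ is a non-vanishing function with values in $V_B$. Then $\xi(x)=0$ at
$y$, so $b=0$. Put $v=d\log s(\xi)\,z+\xi(z)\in V_B$. For $\a\in B$ we have
$b_\a\,\a(z)=\a(v)$. Applying (\ref{zero}) to $z$ we get $P_Bv=\nu_Bv=0$. So
$v=0$, and $b_\a=0$ whenever $\a(z)\ne0$. At most one covector remains, and
injectivity follows.

Thus $\mathcal T$ is the pull-back of the tautological bundle under a morphism
$Y\to Gr(2,S)$. The operators $\Phi_0(\xi)$ commute, so the image lies in the
variety $X$ of planes consisting of commuting operators. This variety is the
quintic del Pezzo threefold, a smooth section of $Gr(2,5)$ by three hyperplanes
\cite{MU,IM}.

By the Lefschetz theorem and Poincar\'e duality, a class in $H^4(X,\mathbb Q)$
is determined by its degree. For the tautological bundle the degrees of $c_1^2$
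and $c_2$ are those of $Gr(2,5)$ and $Gr(2,4)$, which are $5$ and $2$. Hence
$2c_1^2=5c_2$ on $X$, and therefore
$$
2c_1(\mathcal T)^2=5c_2(\mathcal T).
$$
For an arrangement of $N$ lines these Chern numbers are (see \cite{Hi})
$$
c_1^2=9-5N+\sum(3m-4)\tau_m,\qquad c_2=3-2N+\sum(m-1)\tau_m.
$$
So $5c_2-2c_1^2=\sum(3-m)\tau_m-3$. The theorem is proved.

\begin{cor}
If the hyperplanes of an anisotropic complex $\vee$-system of any rank are
defined over the reals, then their arrangement is simplicial. In particular, $U$
is a $K(\pi,1)$ space.
\end{cor}

\noindent{\bf Proof.} The case $n\le2$ is trivial, and the case $n=3$ follows
from Theorem \ref{melchior}. Let $n>3$, and consider a chamber as a cone over a
polytope. Every subsystem is again an anisotropic $\vee$-system \cite{FV2}. By
induction, the polytope is simple.

Its two-dimensional faces are cells of the restrictions of the arrangement to
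three-dimensional intersection subspaces. Let $L$ be such a subspace, defined by
a subsystem $B$. The form $G$ is non-degenerate on $L=V_B^\perp$, so the
restriction of $A$ to $L$ is a $\vee$-system \cite{FV1,FV2}. For a subsystem
$C\supset B$, the operator $P_C$ preserves $V_B$ and $L$, and is invertible on
$V_C\cap L$. Hence no line disappears when collinear restricted covectors are
combined, and the restricted system is anisotropic. By Theorem \ref{melchior}
all two-dimensional faces are triangles.

A simple polytope with this property is a simplex. The last claim is Deligne's
theorem \cite{De}.

\section{Concluding remarks}

A $\vee$-system need not be a restriction of a Coxeter root system. We have
shown that its multiplication is nevertheless built from Coxeter orbit spaces,
and that in the anisotropic case their number is controlled by the matroid. In
particular, no non-real reflection group is needed to describe the local
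structure of the complex $\vee$-systems. This bears on the question about
complex reflection groups raised in \cite{FV1}.

The proof of Proposition \ref{dim} uses the existence of the unit, but not the
form $G$. One may therefore ask for an analogue of Theorem \ref{local} for the
oriented $\vee$-systems \cite{AF} with a unit. The argument of Lemma \ref{socle}
does not extend to them, since their tangent algebras need not be Frobenius.

What remains for the classification is a gluing problem: to decide in which ways
Coxeter orbit spaces can fit together into the complement of an arrangement.
Theorems \ref{mass} and \ref{melchior} are two necessary conditions. We do not
know how to deduce the freeness conjecture of \cite{FV3} from the local
structure.

\end{document}
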